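\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BN}{\mathrm{BN}}
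\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title{Tropical linear series and semimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Dupraz, Iriarte, Jensen, Karp, Payne, and Wang showed that a tropical linear series looks like the Bergman fan of a matroid near each nondegenerate divisor, and asked what happens at the remaining divisors. We answer this question. At every divisor the orders of vanishing form a semimodular lattice, which we call a weighted matricube, and the star of the divisor is the fan of this lattice. Every weighted matricube with integer weights occurs, and so does every finite semimodular lattice. We also prove the converse: the local condition characterizes tropical linear series among finitely generated tropical modules. As an application, tropical linear series can be recognized from their generators in polynomial time. The proofs rest on a local formula for the Baker--Norine rank of an arbitrary finitely generated module, and they extend from metric graphs to compact polyhedra of any dimension.
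\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tropical linear series and local matroids}
Let $D_0$ be a divisor on a metric graph $\Gamma$, and let $R(D_0)$ be the set of piecewise-linear functions $\varphi$ with integer slopes such that $D_0+\ddiv(\varphi)\geq 0$. It is a tropical module under pointwise minimum and addition of constants. A finitely generated submodule $\Sigma\subseteq R(D_0)$ has two natural ranks. Its Baker--Norine rank $r_\BN(\Sigma)$, modeled on \cite{BN07}, is the largest $r$ such that every effective divisor of degree $r$ is contained in a member of
\[
|\Sigma|=\{D_0+\ddiv(\varphi):\varphi\in\Sigma\}.
\]
Its independence rank $r_\ind(\Sigma)$ is the largest number of tropically independent elements. Following Chang, Dupraz, Iriarte, Jensen, Karp, Payne, and Wang \cite{CDI}, we call $\Sigma$ a \emph{tropical linear series of dimension $r$} if $r_\BN(\Sigma)=r$ and $r_\ind(\Sigma)=r+1$. Tropicalizations of linear series on algebraic curves are the motivating examples.

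The main structure theorem of that paper \cite[Theorem~1.14]{CDI} concerns \emph{nondegenerate} divisors $D\in|\Sigma|$, near which the size of the support and the degree at the leaves of $\Gamma$ are constant. It says that $\Star(D)$, the cone of directions in $|\Sigma|$ at $D$, is the Bergman fan of a matroid of rank $r+1$ on the components of $\Gamma\smallsetminus\supp(D)$. This leaves out the divisors at which points collide or run into a leaf, and \cite[Question~9.9]{CDI} asks for the possible local structures there.

We remove the nondegeneracy hypothesis, determine exactly which stars occur, and show that the resulting local condition is sufficient as well as necessary.

\subsection{The local lattice at an arbitrary divisor}
A \emph{tangent vector} is the germ of a path $\zeta\colon[0,\delta)\to\Gamma$ of constant positive speed. The \emph{order} of a piecewise-linear function $f\geq 0$ along $\zeta$ is
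\[
\ord_\zeta f:=\lim_{\delta\to 0^+} f(\zeta(\delta))/\delta\ \in[0,\infty].
\]
This is the slope of $f$ along $\zeta$ if $f$ vanishes at $\zeta(0)$, and is $\infty$ otherwise. We write $\ord f$ for the function $\zeta\mapsto\ord_\zeta f$. For $\Sigma$ finitely generated and $D=D_0+\ddiv(\theta)$ in $|\Sigma|$, the \emph{local lattice} is
\[
L_D=L_\theta:=\{\ord(\varphi-\theta):\varphi\in\Sigma,\ \varphi\geq\theta\}.
\]
An element of $L_D$ describes a small chip-firing move within $|\Sigma|$. It records which subset fires and how many chips leave in each direction.

\begin{definition}\label{def:matricube}
A \emph{lattice of functions} on a nonempty set $T$ is a finite subset $L\subseteq[0,\infty]^T$ that is closed under minimum and contains the constants $0$ and $\infty$. For $F\in L$ and $\zeta\in T$ with $F(\zeta)<\infty$, put
\[
F^\zeta:=\min\{G\in L: G\geq F \text{ and } G(\zeta)>F(\zeta)\}.
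\]
We say that $L$ is a \emph{weighted matricube} if $F^\zeta$ covers $F$ for all such $F$ and $\zeta$. Its \emph{rank} is the length of a longest chain. The \emph{fan} $\cB(L)$ is the set of functions
\[
\min\Big\{c,\ \min_{F\in L}(F+a_F)\Big\},\qquad c\in\RR,\quad a_F\in\RR\cup\{\infty\},
\]
modulo constants.
\end{definition}

If $T$ is finite and only the values $0$ and $\infty$ occur, a weighted matricube is the lattice of flats of a loopless matroid, and $\cB(L)$ is its Bergman fan. If other values occur, then renumbering the values in each coordinate as $0,1,2,\ldots$ gives the flats of a matricube in the sense of Amini and Gierczak \cite{AG24}. We think of the actual values as weights.

\begin{theorem}\label{thm:local}
Let $\Sigma$ be a tropical linear series of dimension $r$, and let $D$ be any divisor in $|\Sigma|$. Then $L_D$ is a weighted matricube of rank $r+1$, and in particular a semimodular lattice, and $\Star(D)\cong\cB(L_D)$.
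\end{theorem}

There are no further local constraints. In the next statement, a vector $(F_1,\ldots,F_m)$ is viewed as the function on $m$ open rays given by $u\mapsto F_tu$ on the $t$-th ray.

\begin{theorem}\label{thm:every}
Let $\Gamma$ be any metric graph.
\begin{enumerate}
\item If the local lattice of a finitely generated module $\Sigma_0$ at $\theta$ is a weighted matricube of rank $r+1$, then some tropical linear series of dimension $r$ coincides with $\Sigma_0$ in a neighborhood of $\theta$.
\item For every weighted matricube $L\subseteq(\ZZ_{\geq0}\cup\{\infty\})^m$, there is a tropical linear series on $\Gamma$ with a divisor $D$ such that $L_D\cong L$ and $\Star(D)\cong\cB(L)$.
\item Every finite semimodular lattice with at least two elements is a local lattice of a tropical linear series on $\Gamma$.
\end{enumerate}
\end{theorem}

\noindent This extends \cite[Theorem~1.18]{CDI}, which treats matroids. We do not control the degree of the series constructed.

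The atoms of $L_D$ define a matroid $M_D$ of rank at most $r+1$ on the components of $\Gamma\smallsetminus\supp(D)$; see Section~\ref{sec:star}. It has rank $r+1$ exactly when $\Sigma$ has \emph{big minimizers} at $D$ in the sense of \cite[Definition~4.4]{CDI}. That condition turns out to be topological.

\begin{corollary}\label{cor:link}
Let $\Sigma$ be a tropical linear series of dimension $r\geq1$. If $M_D$ has rank $r+1$, then the link of $D$ in $|\Sigma|$ is homotopy equivalent to a wedge of $|\mu(M_D)|>0$ spheres of dimension $r-1$, where $\mu$ is the M\"obius invariant. Otherwise the link is contractible.
\end{corollary}

One might hope that, as for matroids, the abstract lattice determines the star up to homeomorphism. Example~\ref{ex:weights} shows that this fails in dimension $3$. So the weights cannot be dropped from Theorem~\ref{thm:local}.

\subsection{A local characterization}
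Let $x$ and $y$ be points outside the support of $D=D_0+\ddiv(\theta)$. We say that \emph{$x$ burns $y$} at $D$ if every $\varphi\in\Sigma$ with $\varphi\geq\theta$ and $\varphi(x)>\theta(x)$ has $\varphi(y)>\theta(y)$. When $\Sigma=R(D_0)$, this means that a fire started at $x$ reaches $y$ in Dhar's algorithm \cite{Dhar,Luo}.

\begin{theorem}\label{thm:converse}
Let $\Sigma$ be generated by $\varphi_1,\ldots,\varphi_n$, and choose a model of $\Gamma$ on whose edges these functions are affine. The following are equivalent.
\begin{enumerate}
\item The module $\Sigma$ is a tropical linear series.
\item Every local lattice of $\Sigma$ is a weighted matricube.
\item Burning is a symmetric relation at every divisor in $|\Sigma|$.
\item Let $g$ and $h$ be translates of generators such that $g=h$ on an edge $\sigma$, and $g<h$ somewhere on an edge $\tau$. Then some translate $k$ of a generator satisfies $k\geq\min\{g,h\}$ everywhere, $k|_\tau=g|_\tau$, and $k|_\sigma\neq g|_\sigma$.
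\item Every local lattice of $\Sigma$ is semimodular, and the generators have at least $r_\ind(\Sigma)$ distinct slopes on every edge.
\end{enumerate}
\end{theorem}

Here a translate of $\varphi_j$ is a function $\varphi_j+a$ with $a\in\RR$. Since $\dim|\Sigma|=r_\ind(\Sigma)-1$ \cite[Section~3]{CDI}, condition (3) says in particular that a complete linear system has dimension equal to its rank if and only if Dhar's algorithm is symmetric at each of its divisors. Condition (4) is a finite test.

\begin{corollary}\label{cor:poly}
Given $n$ functions that are affine with integer slopes on the $m$ edges of a metric graph, one can decide whether they generate a tropical linear series with $O(n^3m^3)$ arithmetic operations and comparisons.
\end{corollary}

\noindent By contrast, computing the independence rank from a generating set is NP-hard \cite{AGG}.

\subsection{Local formulas for the two ranks}
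Let $L$ be a lattice of functions. A \emph{burning sequence} is a sequence $\zeta_1,\ldots,\zeta_k$ such that the chain
\[
F_0=0,\qquad F_i=F_{i-1}^{\zeta_i}
\]
is defined and ends at $F_k=\infty$. Let $b(L)$ be the length of a shortest burning sequence, and let $\ell(L)$ be the length of a longest chain. Clearly $b(L)\leq\ell(L)$. Our main tool is the following statement, which makes no assumption on the ranks.

\begin{theorem}\label{thm:ranks}
For every finitely generated module $\Sigma$,
\[
r_\BN(\Sigma)+1=\min_{\theta\in\Sigma}b(L_\theta)\qquad\text{and}\qquad r_\ind(\Sigma)=\max_{\theta\in\Sigma}\ell(L_\theta).
\]
\end{theorem}

\subsection{Higher dimensions}
Both ranks make sense for modules of piecewise-linear functions on a compact polyhedron; see Section~\ref{sec:prelim}. We prove Theorems~\ref{thm:local}, \ref{thm:every}(1), \ref{thm:converse}, and \ref{thm:ranks} and Corollary~\ref{cor:link} in that generality, with facets in place of edges and gradients in place of slopes. In this setting, tropical linear series also have a purely lattice-theoretic description.

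\begin{theorem}\label{thm:intrinsic}
Let $r\geq1$. A finitely generated module of piecewise-linear functions on a compact polyhedron is isomorphic to a tropical linear series of dimension $r$ on some compact polyhedron if and only if all of its local lattices are semimodular of length $r+1$.
\end{theorem}

\subsection{Related work}
Comparing an upper bound on chains, coming from $r_\ind$, with a lower bound coming from $r_\BN$ is the strategy of \cite[Section~4]{CDI}. To carry it out at a degenerate divisor, we place test points at widely separated distances from the support.

Matricubes are part of the definition of the combinatorial limit linear series of Amini and Gierczak \cite{AG22}. Burkholder \cite{Burk} showed that locally weakly recursive tropical linear series carry this structure, and studied which arrays of slopes can occur at a point of $\Gamma$. Theorem~\ref{thm:converse} has analogs for valuated matroids. Condition (4) is modeled on the circuit elimination axiom of Murota and Tamura \cite{MT}, Hampe \cite{Hampe} characterized tropical linear spaces among tropical varieties by tropical convexity, and Hirai \cite{Hirai} described integer-valued valuated matroids by infinite semimodular lattices.

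\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices of functions}
A finite lattice is \emph{semimodular} if $G\vee H$ covers or equals $F\vee H$ whenever $G$ covers $F$. In such a lattice all maximal chains have the same length, and the height function $\rk$ is submodular \cite{Stern}.

Let $L$ be a lattice of functions on $T$. Fix $\zeta\in T$, and let $0=s_0<\cdots<s_m=\infty$ be the values taken at $\zeta$. Let $K_i$ be the least element of $L$ with $K_i(\zeta)\geq s_i$. We call $K_0<\cdots<K_m$ the \emph{flag} of $\zeta$. Directly from the definitions, $K_{i+1}=K_i^\zeta$ and
\begin{equation}\label{eq:flag}
F(\zeta)\geq s_i\iff F\geq K_i,\qquad\quad F^\zeta=F\vee K_{i+1}\ \text{ if }F(\zeta)=s_i<\infty.
\end{equation}

\begin{lemma}\label{lem:matricube}
Every weighted matricube is semimodular. A lattice of functions $L$ is a weighted matricube if and only if $b(L)=\ell(L)$.
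\end{lemma}

\begin{proof}
Let $L$ be a weighted matricube. Suppose $G$ covers $F$, and let $H\geq F$. Choose $\zeta$ with $F(\zeta)<G(\zeta)$, so that $G=F^\zeta$. If $H(\zeta)>F(\zeta)$, then $G\vee H=H$. Otherwise $G\vee H=H^\zeta$, which covers $H$. So $L$ is semimodular. The chain of any burning sequence is maximal, and hence $b(L)=\ell(L)$.

Conversely, suppose $b(L)=\ell(L)$. Any $F\in L$ can be reached from $0$ by steps $G\mapsto G^\eta$, because $G<F$ and $G(\eta)<F(\eta)$ imply $G^\eta\leq F$. So any step $F<F^\zeta$ belongs to the chain of some burning sequence. That chain has length $\ell(L)$, so each of its steps is a cover.
\end{proof}

\subsection{Tropical modules on polyhedra}
From now on, $X$ is the underlying space of a nonempty finite simplicial complex without isolated vertices. A \emph{triangulation} is a linear subdivision, and a \emph{facet} is a maximal simplex. Let $\varphi_1,\ldots,\varphi_n$ be continuous piecewise-linear functions on $X$, and let
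\[
\Sigma=\Big\{\min_j(\varphi_j+a_j):a\in\RR^n\Big\}
\]
be the module they generate, with the supremum metric. It is connected. Slopes may be arbitrary real numbers, except when we speak of divisors on metric graphs.

Fix a triangulation on whose simplices all $\varphi_j$ are affine, and call a point \emph{regular} if it is interior to a facet. Every $\varphi\in\Sigma$ is concave near a regular point $x$. We say that $\varphi$ \emph{bends} at $x$ if it is not affine near $x$. We often use the following fact.
\begin{equation}\label{eq:concave}
\text{If $f\geq0$ is concave near a regular point $x$ and $f(x)=0$, then $f=0$ near $x$.}
\end{equation}

Put $m_j(\varphi)=\min_X(\varphi_j-\varphi)$. Then $\varphi=\min_j(\varphi_j-m_j(\varphi))$ for $\varphi\in\Sigma$, so $(m_1,\ldots,m_n)$ embeds $\Sigma$ isometrically in $\RR^n$. The image is the fixed set of a continuous piecewise-linear map, and it is bounded modulo constants. Hence $|\Sigma|=\Sigma/\RR$ is a compact polyhedron. A function $\varphi$ bends at a regular point $x$ exactly when two terms $\varphi_j-m_j(\varphi)$ with different gradients attain the minimum at $x$. So bending is a closed condition on the pair $(\varphi,x)$.

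Let $r_\BN(\Sigma)$ be the largest $r$ such that, for any $r$ regular points, some $\varphi\in\Sigma$ bends at all of them; compare \cite{Cartwright}. A \emph{certificate} of size $k$ consists of $g_1,\ldots,g_k\in\Sigma$ and $x_1,\ldots,x_k\in X$ with $g_i(x_i)<g_l(x_i)$ for all $l\neq i$. Let $r_\ind(\Sigma)$ be the largest size of a certificate. Replacing each $g_i$ by a term $\varphi_j+a_j$ that attains it at $x_i$ gives another certificate. As before, $\Sigma$ is a tropical linear series of dimension $r$ if $r_\BN(\Sigma)=r$ and $r_\ind(\Sigma)=r+1$.

On a metric graph these are the usual ranks. For $r_\ind$ this is \cite[Theorem~1.6]{FJP}. For $r_\BN$, include $\supp(D_0)$ among the vertices. Then $\varphi$ bends at distinct regular points $x_1,\ldots,x_r$ if and only if $D_0+\ddiv(\varphi)\geq x_1+\cdots+x_r$. Such sums are dense in $\Sym^r(\Gamma)$, and $|\Sigma|$ is compact.

\subsection{Local lattices}
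Fix $\theta\in\Sigma$, and put $f_j=\varphi_j-m_j(\theta)-\theta$. Each $f_j$ has minimum value $0$, and $\min_jf_j$ is identically $0$. Set
\[
P_\theta:=\{\varphi-\theta:\varphi\in\Sigma,\ \varphi\geq\theta\}=\Big\{\min_j(f_j+a_j):a_j\geq0\Big\}.
\]
A refinement of the fixed triangulation is \emph{adapted} to $\theta$ if, on each simplex, the $f_j$ are affine and pairwise comparable. Then $\theta$ is affine on each simplex too. Two comparable affine functions that agree at an interior point of a facet agree on the whole facet.

A tangent vector of $X$ is the germ of a nonconstant affine path $\zeta$ in a simplex. It is \emph{generic} if $\zeta(\delta)$ lies in the interior of a facet of some adapted triangulation for all small $\delta>0$. There are generic vectors at every point, and on a graph all tangent vectors are generic. We regard $L_\theta=\{\ord f:f\in P_\theta\}$ as a set of functions on the generic vectors. The order of $\min_j(f_j+a_j)$ is the minimum of those $\ord f_j$ with $a_j=0$, so $L_\theta$ is a lattice of functions. Each $F\in L_\theta$ is the order of
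\[
\psi_F:=\min\{f_j:\ord f_j\geq F\},
\]
where $\psi_\infty=\infty$. Note that $\psi_0=0$, and that $F\leq G$ implies $\psi_F\leq\psi_G$.

We fix one adapted triangulation $\Delta_\theta$, with $N$ vertices. We also fix $\epsilon_0>0$ such that every nonzero value of an $f_j$ at a vertex is at least $N\epsilon_0$.

\begin{lemma}\label{lem:germs}
Let $f,g\geq0$ be piecewise-linear functions on $X$.
\begin{enumerate}
\item We have $\ord_\zeta f\leq\ord_\zeta g$ for all generic $\zeta$ if and only if $\min\{f,\epsilon\}\leq g$ for some $\epsilon>0$.
\item If $f\in P_\theta$, $F\in L_\theta$, and $\ord f\leq F$, then $\min\{f,\epsilon_0\}\leq\psi_F$.
\item If $f,g\in P_\theta$ have the same finite order along a generic vector $\zeta$, then for all small $\delta>0$ they agree in a neighborhood of $\zeta(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One direction is clear. For the other, refine $\Delta_\theta$ so that $f$ and $g$ are affine and comparable on each facet $\tau$. If $f\not\leq g$ on $\tau$, then $g$ has no zero on $\tau$. Otherwise a vector $\zeta$ from a vertex where $g$ vanishes toward the barycenter would have $\ord_\zeta g<\ord_\zeta f$. So $g$ is bounded below by a positive constant on all such facets.

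(2) We may replace $f$ by the minimum of its terms with $a_j=0$. The preceding argument then applies to $\Delta_\theta$ itself, where the lower bound is at least $\epsilon_0$.

(3) For small $\delta$, a term that attains $f$ at $\zeta(\delta)$ has the form $f_j$ with $\ord_\zeta f_j=\ord_\zeta f$, and likewise for $g$. All such $f_j$ agree at $\zeta(\delta)$, and hence on the facet containing it.
\end{proof}

By part (1), the abstract lattice $L_\theta$ depends only on the tropical module structure of $\Sigma$.

We call a regular point $x$ \emph{free} for $\theta$ if $\theta$ does not bend there. By \eqref{eq:concave}, a function in $P_\theta$ that vanishes at a free point vanishes near it. So the element $C_x:=0^\zeta$ is the same for all generic $\zeta$ at $x$, and for $f\in P_\theta$ we have
\[
f(x)>0\iff\ord f\geq C_x.
\]
For free points, $x$ burns $y$ exactly when $C_y\leq C_x$. On a general polyhedron, we consider burning only between free points. On a graph nothing is lost by this, because each $f\in P_\theta$ is either zero or positive on all of a given component of $\Gamma\smallsetminus\supp(D)$ \cite[Lemma~4.1]{CDI}.

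\section{Burning sequences and ranks}

In this section we prove Theorem~\ref{thm:ranks}. The first two lemmas use test points at distances $t,t^3,t^5,\ldots$ along a sequence of tangent vectors.

\begin{lemma}\label{lem:chain}
If $L_\theta$ has a chain of length $k$, then for every $\epsilon>0$ there is a certificate of size $k$ with $\theta\leq\min_ig_i\leq\theta+\epsilon$.
\end{lemma}

\begin{proof}
We may assume that the chain is $0=F_0<\cdots<F_k$. Choose $\zeta_i$ with $F_{i-1}(\zeta_i)<F_i(\zeta_i)$, and put
\[
g_i=\theta+\psi_{F_{i-1}}+t^{2i},\qquad x_i=\zeta_i(t^{2i-1}).
\]
As $t\to0^+$, the ratio $(g_l-\theta)(x_i)/t^{2i-1}$ tends to $\infty$ for $l<i$, and to $F_{l-1}(\zeta_i)$ for $l\geq i$. The limit is smallest for $l=i$ and only there. Also $\theta\leq\min_ig_i\leq\theta+t^2$.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $\theta\in\Sigma$, we have $r_\BN(\Sigma)<b(L_\theta)$.
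\end{lemma}

\begin{proof}
Let $\zeta_1,\ldots,\zeta_k$ be a burning sequence with chain $F_0<\cdots<F_k$. Put $c_i=F_{i-1}(\zeta_i)$ and $x_i=\zeta_i(t^{2i-1})$. Choose $t\in(0,1)$ so small that the following hold for each $i$.
\begin{itemize}
\item The path $\zeta_i$ maps $(0,t^{2i-1}]$ into the interior of a facet of an adapted triangulation.
\item The number $c_it^{2i-1}+t^{2i}$ is less than $t^{2i-2}$, and is less than $f_l(x_i)$ whenever $\ord_{\zeta_i}f_l>c_i$.
\end{itemize}

Suppose $\varphi\in\Sigma$ bends at all $x_i$. After translating, write $f=\varphi-\theta=\min_j(f_j+a_j)$ with $\min_ja_j=0$. We prove by induction on $i$ that
\begin{equation}\label{eq:scales}
a_j\geq t^{2i}\quad\text{whenever}\quad\ord f_j\not\geq F_i.
\end{equation}
For $i=k$ this says that all $a_j$ are positive, which is a contradiction.

The case $i=0$ is vacuous. Suppose \eqref{eq:scales} holds for $i-1$ but fails for $i$ and some $j$. Then $\ord f_j\geq F_{i-1}$ and $\ord f_j\not\geq F_{i-1}^{\zeta_i}$, so $\ord_{\zeta_i}f_j=c_i$. Hence $f(x_i)<c_it^{2i-1}+t^{2i}$.

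Let $f_l+a_l$ be any term that attains $f$ at $x_i$. Then $a_l<t^{2i-2}$, so $\ord f_l\geq F_{i-1}$ by induction. Also $\ord_{\zeta_i}f_l\leq c_i$ by the choice of $t$. Therefore $f_l(x_i)=c_it^{2i-1}$. It follows that all terms attaining $f$ at $x_i$ agree on the facet containing $x_i$. So $\varphi$ does not bend at $x_i$, contrary to our assumption.
\end{proof}

\begin{lemma}\label{lem:lower}
There is some $\theta\in\Sigma$ with $b(L_\theta)\leq r_\BN(\Sigma)+1$.
\end{lemma}

\begin{proof}
Let $r=r_\BN(\Sigma)$, which is finite by Lemma~\ref{lem:upper}. Choose regular points $x_0,\ldots,x_r$ such that no function in $\Sigma$ bends at all of them. The functions that bend at $x_1,\ldots,x_r$ form a nonempty closed set $\Sigma'$, and \eqref{eq:concave} shows that it is closed under minimum. By compactness, $\{\varphi\in\Sigma':\varphi(x_0)=0\}$ has a least element $\theta$. It does not bend at $x_0$.

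We claim that for each $F\neq\infty$ in $L_\theta$, there is an index $i$ such that
\begin{equation}\label{eq:index}
\psi_F(x_i)=0\quad\text{and}\quad\theta+\psi_F\text{ is affine near }x_i.
\end{equation}
If $\psi_F(x_0)=0$, then $i=0$ works by \eqref{eq:concave}. Otherwise, take $\epsilon>0$ smaller than every positive $\psi_F(x_i)$, and put $\varphi=\theta+\min\{\psi_F,\epsilon\}-\epsilon$. Then $\varphi(x_0)=0$, and $\varphi<\theta$ at the zeros of $\psi_F$. So $\varphi\notin\Sigma'$, and $\varphi$ is affine near some $x_i$ with $i\geq1$. If $\psi_F(x_i)$ were positive, then $\varphi$ would equal $\theta$ near $x_i$ and would bend there. This proves the claim.

Given $F$ and $i$ as in \eqref{eq:index}, let $\zeta$ be a generic vector at $x_i$. If $G\geq F$ and $\psi_G(x_i)=0$, then $\psi_G-\psi_F$ is nonnegative and concave near $x_i$, so $G(\zeta)=F(\zeta)$ by \eqref{eq:concave}. Hence $\psi_G(x_i)>0$ for all $G\geq F^\zeta$. Starting from $0$ and repeating the step $F\mapsto F^\zeta$, we therefore use each index at most once. So we reach $\infty$ in at most $r+1$ steps.
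\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ranks}]
Lemmas~\ref{lem:upper} and \ref{lem:lower} give the first formula, and Lemma~\ref{lem:chain} gives $\ell(L_\theta)\leq r_\ind(\Sigma)$. Conversely, given a certificate of size $k$, put $\theta=\min_ig_i$ and $F_i=\min_{l>i}\ord(g_l-\theta)$, with $F_k=\infty$. For a generic vector $\zeta$ at $x_i$ we have $F_{i-1}(\zeta)<\infty=F_i(\zeta)$. So $F_0<\cdots<F_k$ is a chain of length $k$.
\end{proof}

\section{The star of a divisor}\label{sec:star}

The functions in $L_\theta$ are homogeneous in $\zeta$, so $\cB(L_\theta)$ is a cone under the rescaling $(\lambda\cdot h)(\zeta)=\lambda h(\zeta/\lambda)$. This rescaling multiplies the coefficients $c$ and $a_F$ by $\lambda$. The next proposition identifies a neighborhood of $\theta$ in $|\Sigma|$ with a neighborhood of the apex of this cone. On a general polyhedron, this is the meaning of the isomorphism in Theorem~\ref{thm:local}.

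\begin{proposition}\label{prop:star}
For $0\leq c<\epsilon_0$ and $a_j\geq0$, the assignment
\[
\min\Big\{c,\min_j(f_j+a_j)\Big\}\longmapsto\min\Big\{c,\min_j(\ord f_j+a_j)\Big\}
\]
is well defined and preserves minima and supremum distances. It identifies $\{f\in P_\theta:\max f<\epsilon_0\}$ with the set of representatives $h$ of points of $\cB(L_\theta)$ such that $h\geq0$ and $\sup h<\epsilon_0$.
\end{proposition}

\begin{proof}
The two sides are given by the same formula in the vectors $(\min\{f_j(x),\epsilon_0\})_j$ and $(\min\{\ord_\zeta f_j,\epsilon_0\})_j$. We show that each $x$ interior to a facet of $\Delta_\theta$ gives the same vector as some generic $\zeta$, and that each $\zeta$ gives the same vector as some $x\in X$. It follows that the assignment is well defined and isometric.

Let $\tau$ be a facet with vertices $v_0,\ldots,v_k$. For $\lambda\in[0,\infty]^{k+1}$, put
\[
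u_j(\lambda)=\min\Big\{\epsilon_0,\ \sum_i\lambda_if_j(v_i)\Big\},
\]
where $\infty\cdot0=0$. By the choice of $\epsilon_0$, the vector $u(\lambda)$ depends only on the numbers $\min\{\lambda_i,1/N\}$. A point with barycentric coordinates $\lambda$ gives $u(\lambda)$. A tangent vector in $\tau$ with barycentric coordinates $\lambda_i(\delta)$ gives $u(\lambda)$ for $\lambda_i=\lim\lambda_i(\delta)/\delta$.

An interior point $x$ has a coordinate, say $\lambda_0$, that is at least $1/N$. Then $\zeta(\delta)=v_0+\delta(x-v_0)$ gives $u(\infty,\lambda_1,\ldots,\lambda_k)=u(\lambda)$. Conversely, a tangent vector has an infinite coordinate, say $\lambda_0$. The point with coordinates $\min\{\lambda_i,1/N\}$ for $i\geq1$ has zeroth coordinate at least $1/N$, so it gives the same vector.

Finally, let $h=\min\{c,\min_F(F+a_F)\}$ with $h\geq0$ and $\sup h<\epsilon_0$. We may take $c=\sup h$. Each $F\neq\infty$ has infimum $0$, so $a_F\geq0$. Each such $F$ is also a minimum of some of the $\ord f_j$, so $h$ lies in the image.
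\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:local}]
Theorem~\ref{thm:ranks} gives $r+1\leq b(L_\theta)\leq\ell(L_\theta)\leq r+1$. By Lemma~\ref{lem:matricube}, $L_\theta$ is a weighted matricube of rank $r+1$ and is semimodular. Proposition~\ref{prop:star} gives the local identification with $\cB(L_\theta)$.

On a graph, this identification respects the linear structure of $\Sym^d(\Gamma)$ along rays. Indeed, for small $\lambda$, the function corresponding to $\lambda\cdot h$ is locally constant outside a small neighborhood of $\supp(D)$. Along a unit vector $\zeta$ based in $\supp(D)$, it is $u\mapsto\lambda h(u\zeta/\lambda)$. So the points of its divisor move linearly in $\lambda$, and $\cB(L_D)$ is identified with $\Star(D)$.
\end{proof}

Let $\Sigma$ be a tropical linear series, and let $W$ be the set of barycenters of the facets of $\Delta_\theta$. These points are free, and each $C_x$ is an atom of the semimodular lattice $L_\theta$. So $S\mapsto\rk\bigvee_{x\in S}C_x$ is the rank function of a loopless matroid on $W$, which we call $M_D$. On a graph we identify the points of $W$ in the same component of $\Gamma\smallsetminus\supp(D)$, since they have the same $C_x$. The rank is $r+1$ exactly when every $f\in P_\theta$ that has a zero vanishes on a component. This is the condition of having big minimizers.

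\begin{proof}[\bf Proof of Corollary~\ref{cor:link}]
Fix $0<\epsilon<\epsilon_0$. By Proposition~\ref{prop:star}, the link is
\[
\Lambda=\{f\in P_\theta:\min f=0,\ \max f=\epsilon\}.
\]
It is covered by the closed subpolyhedra $\Lambda_x=\{f\in\Lambda:f(x)=\epsilon\}$ for $x\in W$. Indeed, suppose $f=\min_j(f_j+a_j)$ attains $\epsilon$ on a facet. Each $f_j$ with $a_j<\epsilon$ is then nonzero on that facet, and so is at least $\epsilon_0$ at its barycenter.

Let $S\subseteq W$ be nonempty, and put $F=\bigvee_{x\in S}C_x$. Any $f\in\bigcap_{x\in S}\Lambda_x$ has $F\leq\ord f\neq\infty$. Conversely, if $F\neq\infty$, then the intersection contains $\min\{\psi_F,\epsilon\}$. When nonempty, the intersection contracts to any of its elements $g$ by the homotopy
\[
\min\big\{f+\max\{s,0\},\ g+\max\{-s,0\}\big\},\qquad -\epsilon\leq s\leq\epsilon.
\]
By the nerve theorem \cite[Section~10]{Bj95}, $\Lambda$ is homotopy equivalent to the complex of sets $S$ of rank at most $r$. If $M_D$ has rank at most $r$, this complex is a simplex. Otherwise it is the complex of nonspanning sets of $M_D$. By the crosscut theorem \cite[Section~10]{Bj95}, that complex is homotopy equivalent to the proper part of the lattice of flats, and hence to a wedge of $|\mu(M_D)|>0$ spheres of dimension $r-1$ \cite{Bj92}.
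\end{proof}

\begin{remark}
We recover \cite[Theorem~1.14]{CDI} as follows. If $D$ is nondegenerate, then the zero set of $f\in P_\theta$ has no isolated points, and at each boundary point all chips leave in one direction. So $\ord f$ is determined by the components on which $f$ is positive, and $L_D$ is the lattice of flats of $M_D$. Any point of $\cB(L_D)$ can be written as $h=\min_t(F_t+t)$, where $F_t=\min\{F:a_F\leq t\}$ and $a_0=c$. The components on which $h>t$ form the flat $F_t$. Thus evaluation on components identifies $\cB(L_D)$ with the Bergman fan of $M_D$.
\end{remark}

\section{From local lattices to tropical linear series}

We now prove Theorem~\ref{thm:converse} and its consequences. The first step is a semicontinuity statement.

\begin{lemma}\label{lem:semicont}
If $\theta'\in\Sigma$ is close enough to $\theta$, then $b(L_\theta)\leq b(L_{\theta'})$ and $\ell(L_{\theta'})\leq\ell(L_\theta)$.
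\end{lemma}

\begin{proof}
After translating, write $\theta'=\theta+u$ with $0\leq u<\epsilon_0$. The symbols $f_j$ and $\psi_F$ refer to $\theta$.

Let $k=\ell(L_{\theta'})$. Lemma~\ref{lem:chain} gives a certificate of size $k$ with $\theta\leq\min_ig_i<\theta+\epsilon_0$. Replace each $g_i$ by a term $\theta+f_{j_i}+a_i$ that attains it at $x_i$, and renumber so that $a_1\geq\cdots\geq a_k\geq0$. Put $G_i=\min_{l>i}\ord f_{j_l}$, so that $G_{k-1}<G_k=\infty$. If $G_{i-1}=G_i$ for some $i<k$, then Lemma~\ref{lem:germs}(2) gives $f_{j_i}\geq\min\{\epsilon_0,\min_{l>i}f_{j_l}\}$. Since $f_{j_i}(x_i)<\epsilon_0$, we get $g_i(x_i)\geq g_l(x_i)$ for some $l>i$, a contradiction. So $\ell(L_\theta)\geq k$.

Now let $\zeta_1,\ldots,\zeta_k$ be a burning sequence for $L_{\theta'}$, with chain $F'_0<\cdots<F'_k$. Choose a facet $\tau_i$ of $\Delta_\theta$ containing $\zeta_i$. For $F\neq\infty$ in $L_\theta$, the function
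\[
g_F=\psi_F-u-\min_X(\psi_F-u)
\]
lies in $P_{\theta'}$ and has a zero. Let $i=i(F)$ be the least index with $\ord g_F\not\geq F'_i$. Then $\ord_{\zeta_i}g_F=F'_{i-1}(\zeta_i)<\infty$. In particular $g_F$ vanishes at $\zeta_i(0)$, so $\psi_F<\epsilon_0$ there. Hence $\psi_F$ vanishes at a vertex of $\tau_i$.

If $i(F)=i(G)=i$, then Lemma~\ref{lem:germs}(3) for $\theta'$ shows that $\psi_F-\psi_G$ is constant on an open subset of $\tau_i$, and so on $\tau_i$. Both functions have minimum $0$ on $\tau_i$, so they agree there.

Given $F\neq\infty$, let $\zeta$ point from a zero of $\psi_F$ in $\tau_{i(F)}$ into the interior of that facet. By the last paragraph, $i(G)\neq i(F)$ whenever $F^\zeta\leq G\neq\infty$. Repeating the step $F\mapsto F^\zeta$ from $0$ gives a burning sequence for $L_\theta$ of length at most $k$.
\end{proof}

Next we show that a failure of the matricube axiom anywhere in one local lattice appears at the bottom of another.

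\begin{lemma}\label{lem:symmetric}
If burning is symmetric at every element of $\Sigma$, then every local lattice is a weighted matricube.
\end{lemma}

\begin{proof}
Suppose $F<G<F^\zeta$ in $L_\theta$, so that $G(\zeta)=F(\zeta)$. Choose $\eta$ with $F(\eta)<G(\eta)$. Then $F^\zeta(\eta)>F(\eta)$, and therefore
\begin{equation}\label{eq:forced}
H\geq F\ \text{ and }\ H(\eta)=F(\eta)\quad\Longrightarrow\quad H(\zeta)=F(\zeta).
\end{equation}
Put $\theta'=\theta+\psi_F$, $x=\zeta(\delta)$, and $y=\eta(\delta)$, for small $\delta>0$. The points $x$ and $y$ are interior to facets $\sigma$ and $\tau$ of triangulations adapted to $\theta$, so they are free for $\theta'$. The function $\psi_G-\psi_F\in P_{\theta'}$ is positive at $y$ and zero at $x$. Hence $y$ does not burn $x$ at $\theta'$.

Now let $f\in P_\theta$ satisfy $f\geq\psi_F$ and $f(y)=\psi_F(y)$. Some term $f_j+a_j$ of $f$ agrees with $\psi_F$ at $y$, and hence on $\tau$. Since $\psi_F$ vanishes at $\eta(0)$, we have $a_j=0$. So \eqref{eq:forced} applies to $H=\ord f_j$, and gives $f(x)\leq f_j(x)=\psi_F(x)$. Hence $x$ burns $y$ at $\theta'$, which contradicts symmetry.
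\end{proof}

For condition (5) we use a special element of $\Sigma$. Let $x$ be regular, and put $\theta_0=\min_j(\varphi_j-\varphi_j(x))$. This is the least element of $\Sigma$ that vanishes at $x$. For $\theta_0$, all $f_j$ vanish at $x$. By Lemma~\ref{lem:germs}(3), two of them have the same order along a generic vector $\zeta$ at $x$ if and only if the corresponding generators have the same gradient at $x$. This proves the following.

\begin{lemma}\label{lem:gradients}
In $L_{\theta_0}$, the flag of a generic vector at $x$ ends at $\infty$, and its length is the number of distinct gradients of the generators at $x$. \qed
\end{lemma}

\begin{proposition}\label{prop:semimodular}
If condition \textup{(5)} of Theorem~\ref{thm:converse} holds, then $C_x$ is an atom of $L_\theta$ for every $\theta\in\Sigma$ and every free point $x$.
\end{proposition}

\begin{proof}
Assume $\theta(x)=0$, and put $\theta_t=\min\{\theta,\theta_0+t\}$ for $t\geq0$. For $t>0$ this agrees with $\theta$ near $x$, and for large $t$ it equals $\theta$. Call $t>0$ \emph{good} if $C_x$ is an atom of $L_{\theta_t}$, and call $0$ good by convention. The two steps below show that the set of bad $t$ cannot have an infimum, so it is empty.

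\smallskip
\emph{Step 1. If $t$ is good, then so is $t+\epsilon$ for all small $\epsilon>0$.}
We work in $L_{\theta_t}$. Let $F=\ord(\theta-\theta_t)$, let $\zeta$ be a generic vector at $x$, and put $H=F^\zeta$. In the notation of \eqref{eq:flag}, we have $F\geq K_i$ and $H=F\vee K_{i+1}$.

The element $K_{i+1}$ covers $K_i$. For $t>0$, this holds because $i=0$ and $K_1=C_x$. For $t=0$, it holds because the flag has length at least $r_\ind(\Sigma)\geq\ell(L_{\theta_0})$, by Lemma~\ref{lem:gradients}. By semimodularity, $H$ covers $F$.

For small $\epsilon\leq\epsilon_0$, Lemma~\ref{lem:germs}(1) gives $\theta_{t+\epsilon}=\theta_t+w$ with $w=\min\{\psi_F,\epsilon\}$. The function $u=\min\{\psi_H,\epsilon\}-w$ lies in $P_{\theta_{t+\epsilon}}$ and has positive order along $\zeta$, so $u(x)>0$ by \eqref{eq:concave}. Suppose $t+\epsilon$ is bad. Then there is $v\in P_{\theta_{t+\epsilon}}$ with $0<\ord v<C_x\leq\ord u$ in $L_{\theta_{t+\epsilon}}$. It vanishes near $x$, and after replacing it by $\min\{u,v\}$ we may assume $v\leq u$.

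Now $g=w+v\in P_{\theta_t}$ satisfies $F\leq\ord g\leq H$ and $\ord_\zeta g=F(\zeta)$. Hence $\ord g=F$. Since $g\leq\epsilon$, Lemma~\ref{lem:germs}(2) gives $g\leq w$. So $v=0$, a contradiction.

\smallskip
\emph{Step 2. If $t>0$ is bad, then so is $t-\epsilon$ for all small $\epsilon>0$.}
Let $0<A<C_x$ in $L_{\theta_t}$, and choose a free point $y$ with $\psi_A(y)>0$. Then $C_y\leq A$, so $x$ burns $y$ at $\theta_t$. The function $g=\theta_0+t-\theta_t\in P_{\theta_t}$ is positive at $x$, and hence at $y$. Take $\epsilon$ smaller than $g(x)$, $g(y)$, and every positive $f_j(y)$. Then
\[
\theta':=\theta_{t-\epsilon}+\epsilon=\theta_t+\min\{g,\epsilon\}
\]
equals $\theta_t+\epsilon$ near $x$ and $y$. The function $\theta_t+\epsilon+\psi_A$ shows that $y$ does not burn $x$ at $\theta'$.

On the other hand, suppose $\theta_t+f\in\Sigma$ is at least $\theta'$, and $f(y)=\epsilon$. Then $f$ has a term $f_j+\epsilon$ with $f_j(y)=0$. Since $x$ burns $y$ at $\theta_t$, we have $f_j(x)=0$, and so $f(x)=\epsilon$. Thus $x$ burns $y$ at $\theta'$. So $0<C_y<C_x$ in $L_{\theta'}$, and $t-\epsilon$ is bad.
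\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:local} gives $(1)\Rightarrow(2)$. If (2) holds, then $b(L_\theta)=\ell(L_\theta)$ for all $\theta$. By Lemma~\ref{lem:semicont} this number is locally constant, hence constant, and Theorem~\ref{thm:ranks} gives (1).

Burning is symmetric if all $C_x$ are atoms. So $(2)\Rightarrow(3)$, and Proposition~\ref{prop:semimodular} gives $(5)\Rightarrow(3)$. Lemma~\ref{lem:symmetric} gives $(3)\Rightarrow(2)$. If (1) holds, then the local lattices are semimodular, and the flag in Lemma~\ref{lem:gradients} is a maximal chain, of length $r_\ind(\Sigma)$. So $(1)\Rightarrow(5)$. It remains to compare (3) and (4).

Assume (3), and let $g,h,\sigma,\tau$ be as in (4). Put $\theta=\min\{g,h\}$, and choose interior points $x\in\sigma$ and $y\in\tau$ with $g(y)<h(y)$. Both are free for $\theta$, and $h$ shows that $y$ does not burn $x$. So $x$ does not burn $y$, which means that $f_j(y)=0<f_j(x)$ for some $j$. Then $k=\theta+f_j$ is a translate of $\varphi_j$ with $k\geq\theta$ and $k(x)>g(x)$. It agrees with $g$ near $y$, and hence on $\tau$.

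Assume (4). Let $x$ and $y$ be free for some $\theta$, lying in facets $\sigma$ and $\tau$, and suppose that $y$ does not burn $x$. Then $f_i(x)=0<f_i(y)$ for some $i$. Choose $j$ with $f_j(y)=0$. If $f_j(x)>0$, then $x$ does not burn $y$. Otherwise $g=\theta+f_j$ and $h=\theta+f_i$ agree near $x$, hence on $\sigma$, and $g(y)<h(y)$. The function $k$ provided by (4) satisfies $k\geq\theta$ and $k(y)=\theta(y)$. On $\sigma$ it is at least $g$ and differs from $g$, so $k(x)>\theta(x)$. Again $x$ does not burn $y$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:poly}]
Up to a common translation of $g$ and $h$, there are at most $n^2m^2$ quadruples $(g,h,\sigma,\tau)$ in condition (4). For each of them, the requirement $k|_\tau=g|_\tau$ leaves at most $n$ candidates for $k$. The inequality $k\geq\min\{g,h\}$ need only be tested at the vertices and at the points where $g$ and $h$ cross, which takes $O(m)$ operations.
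\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:intrinsic}]
Local lattices depend only on the module structure, so the condition is necessary by Theorem~\ref{thm:local}. Suppose it holds. View $\Sigma$ in $\RR^n$ through the coordinates $m_j$, and let $Y$ be the compact polyhedron $\{\theta\in\Sigma:m_1(\theta)=0\}$. For $\varphi\in\Sigma$ and $\theta\in Y$, put
\[
\widehat\varphi(\theta)=\min_X(\varphi-\theta).
\]
The map $\varphi\mapsto\widehat\varphi$ is a homomorphism of tropical modules. It is injective, because $\widehat\varphi$ determines which elements of $\Sigma$ lie below $\varphi$. Its image $\widehat\Sigma$ is generated by the coordinate functions $m_j$ on $Y$.

By Lemma~\ref{lem:chain}, there are certificates of size $r+1$ whose minima are arbitrarily close to any given $\theta$. Translating the functions in such a certificate by small constants embeds an open subset of $\RR^{r+1}$ in $\Sigma\cong Y\times\RR$. So every facet of $Y$ has dimension at least $r$. On a facet, the gradients of the $m_j$ span a space of dimension at least $r$, and the gradient of $m_1$ is zero. Hence at least $r+1$ of them are distinct. Since $r_\ind(\widehat\Sigma)=r+1$ by Theorem~\ref{thm:ranks}, the module $\widehat\Sigma$ satisfies condition (5) of Theorem~\ref{thm:converse}.
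\end{proof}

\section{Every weighted matricube is a local lattice}

To prove Theorem~\ref{thm:every}, we first embed the lattice in a matroid by placing a general point in each of its elements. This is a version of Dilworth's classical construction.

Let $L$ be a semimodular lattice of length $r+1$. Put $E=L\smallsetminus\{0\}$ and $E_F=\{e\in E:e\leq F\}$. The function $J\mapsto\rk\bigvee J$ on subsets of $E$ is nondecreasing and submodular. By a theorem of Edmonds and Rota \cite[Section~11.1]{Oxley}, there is a matroid $M$ on $E$ in which $I$ is independent if and only if $|J|\leq\rk\bigvee J$ for all $J\subseteq I$.

\begin{lemma}\label{lem:dilworth}
Each $E_F$ is a flat of $M$ of rank $\rk F$. For each flat $A$ of $M$, there is a largest element $F(A)\in L$ with $E_{F(A)}\subseteq A$.
\end{lemma}

\begin{proof}
A sequence in which no term lies below the join of its predecessors is independent. Apply this to the nonzero elements of a maximal chain from $0$ to $F$, followed by any $e\not\leq F$. Since the rank of $E_F$ is at most $\rk F$, the first assertion follows.

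Let $0=G_0<G_1<\cdots$ be a maximal chain ending at $G$. Take the chain to $F$, followed by those $G_i$ with $F\vee G_i\neq F\vee G_{i-1}$. This is an independent subset of $E_F\cup E_G$, and it has $\rk(F\vee G)$ elements by semimodularity. So any flat that contains $E_F$ and $E_G$ contains $E_{F\vee G}$.
\end{proof}

Let $\Trop(M)\subseteq(\RR\cup\{\infty\})^E$ be the module generated by the vectors that are $\infty$ on a proper flat and $0$ elsewhere. If $e$ lies in the closure of $S$, then $w_e\geq\min_{b\in S}w_b$ for all $w\in\Trop(M)$. As in the proof of \cite[Theorem~6.3]{CDI}, we use the fact that $\Trop(M)\cap\RR^E$ meets the intersection of any $r$ tropical hyperplanes with finite coefficients. This follows by stable intersection \cite[Section~3.6]{MS}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:every}(1)]
We may assume $\theta=0$. Let $L$, $\psi_F$, $\Delta_\theta$, and $\epsilon_0$ refer to $\Sigma_0$, and let $M$ be as above. For $e\in E$, put
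\[
g_e=\max\{\psi_F:F\not\geq e\}.
\]
On each facet of $\Delta_\theta$, this is one of the $f_j$. For generic $\zeta$, \eqref{eq:flag} gives
\begin{equation}\label{eq:ge}
\ord_\zeta g_e<s_i\iff e\leq K_i.
\end{equation}
Let $A$ be a proper flat. Then $\min_{e\notin A}g_e$ has order at least $s_i$ along $\zeta$ if and only if $E_{K_i}\subseteq A$, that is, $K_i\leq F(A)$. Hence its order is $F(A)$.

We now alter the $g_e$ away from their zero sets. Let $Z_e$ be the closure of $\{g_e<\epsilon_0\}$. Choose a piecewise-linear function $d_e\geq0$ that vanishes on $Z_e$ and has nonzero gradient at general points outside $Z_e$. For instance, triangulate so that $Z_e$ is a full subcomplex, and give distinct positive values to the other vertices. On a graph, use the distance to $Z_e$, or to a point if $Z_e$ is empty, so that slopes remain integers. Put
\[
h_e=\min\{g_e,\epsilon_0\}+\lambda_ed_e.
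\]
Choose the positive integers $\lambda_e$ so that, at general points outside $Z_e$, the gradient of $h_e$ differs from that of every other $h_{e'}$. This excludes only finitely many affine hyperplanes of vectors $\lambda$.

Let $\Phi(w)=\min_e(h_e+w_e)$, and let $\Sigma$ be the image of $\Trop(M)$ under $\Phi$. It is generated by the functions $\Phi_A=\min_{e\notin A}h_e$ for proper flats $A$. Since $\min\{h_e,\epsilon_0\}=\min\{g_e,\epsilon_0\}$, we have $\ord\Phi_A=F(A)$. In particular $\Phi_\emptyset=0$, and every $F\neq\infty$ arises in this way because $F(E_F)=F$. By Lemma~\ref{lem:germs}(1), $\min\{\Phi_A,\epsilon\}=\min\{\psi_{F(A)},\epsilon\}$ for small $\epsilon$. So $\Sigma$ and $\Sigma_0$ have the same elements between $0$ and $\epsilon$, and they coincide near $0$.

We next check that $r_\ind(\Sigma)\leq r+1$. Take a certificate with functions $\Phi_{A_i}+a_i$, where $a_1\geq\cdots\geq a_k$. If $A_i$ contained $\bigcap_{l>i}A_l$, then we would have $\Phi_{A_i}\geq\min_{l>i}\Phi_{A_l}$, which is impossible in a certificate. So the flats $\bigcap_{l>i}A_l$, for $0\leq i\leq k$, form a chain of length $k$. Hence $k\leq r+1$.

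It remains to show that $r_\BN(\Sigma)\geq r$. Let $x$ be a general point, interior to a facet $\tau$ of $\Delta_\theta$. Near $x$ the $h_e$ are affine and pairwise comparable. Let $B$ be a basis of $M$ of minimal total weight, for the weights $h_e(x)$. Each $e$ lies in the closure of the elements of $B$ of weight at most $h_e(x)$. Therefore
\[
\Phi(w)=\min_{b\in B}(h_b+w_b)\quad\text{near }x,\qquad\text{for all }w\in\Trop(M).
\]

We claim that the $h_b$, for $b\in B$, have distinct gradients at $x$. Suppose $b\neq b'$ give the same gradient. Then $x\in Z_b\cap Z_{b'}$, so $g_b$ and $g_{b'}$ have the same gradient on $\tau$. Both are at most $\epsilon_0$ at $x$, so both have minimum $0$ on $\tau$, and they agree on $\tau$. Let $v$ be a vertex of $\tau$ at which they vanish, and let $\zeta(\delta)=v+\delta(x-v)$. Then $h_b(x)=h_{b'}(x)=\ord_\zeta g_b=s_i$ for some $i$. By \eqref{eq:ge}, both $b$ and $b'$ lie in $E_{K_{i+1}}$, and every element of $E_{K_i}$ has weight less than $s_i$. So $B\smallsetminus\{b,b'\}$ spans a flat containing $E_{K_i}$. This is impossible, since $K_{i+1}$ covers $K_i$, and so the ranks of $E_{K_{i+1}}$ and $E_{K_i}$ differ by one.

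By the claim, $\Phi(w)$ bends at $x$ whenever $w$ lies on the tropical hyperplane with coefficients $h_b(x)$ for $b\in B$ and $h_e(x)+1$ for $e\notin B$. So for any $r$ general points, some element of $\Sigma$ bends at all of them. Since bending is a closed condition, $r_\BN(\Sigma)\geq r$. Theorem~\ref{thm:ranks} gives $r_\BN(\Sigma)+1\leq r_\ind(\Sigma)$, so $\Sigma$ is a tropical linear series of dimension $r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:every}(2) and (3)]
For (2), choose disjoint closed intervals $I_1,\ldots,I_m$ in the interior of an edge, with midpoints $p_1,\ldots,p_m$. Let $I_0$ be the closure of their complement. For $F\in L$, set $F_0:=F_1$. For $F\neq\infty$, let $f_F$ be the minimum of the functions
\[
\dist(\cdot,I_t)\ \ \text{ for $t\geq0$ with }F_t=0,\qquad\quad F_t\dist(\cdot,p_t)\ \ \text{ for $t\geq1$ with }0<F_t<\infty.
\]
The order of $f_F$ along a unit vector at $p_t$ is $F_t$. Any other unit vector $\zeta$ points into some $I_t$. Let $I_{t'}$ be the other piece containing $\zeta(0)$ if there is one, and put $t'=t$ otherwise. Then $\ord_\zeta f_F$ is $0$ if $F_t=0$, is $1$ if $F_t>0=F_{t'}$, and is $\infty$ otherwise.

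These formulas commute with minima in $F$. So the module generated by the $f_F$ has local lattice isomorphic to $L$ at $f_0=0$. Each step $F\mapsto F^\zeta$ is a step in $L$ along the coordinate $t$ or $t'$, so this local lattice is a weighted matricube. For $h$ in its fan, let $c_t$ be the supremum of $h$ on a ray of tangent vectors at $p_t$, with $c_0=c_1$. For $\zeta$ as above, $h(u\zeta)=\min\{c_t,c_{t'}+u\}$. So restriction to one ray at each $p_t$ identifies the fan with $\cB(L)$. Now apply part (1), and choose $D$ so that $R(D)$ contains the resulting tropical linear series.

For (3), let $T$ be the set of maximal chains $\gamma=(\gamma_0<\cdots<\gamma_{r+1})$ in the given lattice. Send the top element to $\infty$, and send any other $F$ to the function $\gamma\mapsto\max\{i:\gamma_i\leq F\}$. This map is injective and takes meets to minima. If $F(\gamma)=i$, then $F^\gamma=F\vee\gamma_{i+1}$, which covers $F$ by semimodularity. So the image is a weighted matricube, and (2) applies.
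\end{proof}

\section{Further examples}

\begin{example}
Let $p$ be an interior point of an interval, and let $\Sigma=R(dp)$. An element of the local lattice at $dp$ is determined by the numbers of chips moving left and right, so
\[
L_{dp}=\{(i,j)\in\ZZ_{\geq0}^2:i+j\leq d\}\cup\{\infty\}.
\]
This is a weighted matricube of rank $d+1$. For $d\geq2$ the matroid $M_{dp}$ has rank $2<d+1$, and the link is contractible. The case $d=2$ is discussed after \cite[Question~9.9]{CDI}, where it is observed that minimizers do not distinguish the moves $(0,1)$ and $(0,2)$.
\end{example}

\begin{example}
The functions $0$ and $\min\{x,1\}$ on $[0,2]$ generate a module whose local lattices all have length $2$, and so are semimodular. No element bends in $(1,2)$, so $r_\BN=0$ while $r_\ind=2$. Thus the requirement on slopes in Theorem~\ref{thm:converse}(5) is needed. In agreement with Theorem~\ref{thm:intrinsic}, restriction to $[0,1]$ is an isomorphism onto a tropical linear series.
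\end{example}

Our last example shows that isomorphic local lattices can have links that are not homeomorphic.

\begin{example}\label{ex:weights}
Let $H=(t_1,t_2,t_3)$ be $(3,3,3)$ or $(4,4,3)$, and let $L$ consist of
\[
0,\quad A=(1,1,1),\quad G_1=(2,1,1),\quad G_2=(1,2,1),\quad G_3=(1,1,2),\quad H,\quad\infty.
\]
Both choices give weighted matricubes of rank $4$, and the two lattices are isomorphic. By Theorem~\ref{thm:every}, both occur in tropical linear series of dimension $3$.

The link of $\cB(L)$ consists of the functions $h=\min\{1,A+\alpha,G_i+\beta,H\}$ with $0\leq\beta\leq\alpha\leq1$. On the $i$-th ray, $h$ is $\min\{1,u+\alpha,2u+\beta,t_iu\}$. On the $k$-th ray, for $k\neq i$, it is $\min\{1,u+\beta,t_ku\}$.

Put $c_k=1-1/t_k$. We have $u+c_k\geq\min\{1,t_ku\}$ and $u+(1+\beta)/2\geq\min\{1,2u+\beta\}$. So, without changing $h$, we may assume that $\beta\leq\max_kc_k$ and that either $\alpha=\beta$ or $(\alpha,\beta)$ lies in the polygon
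\[
Q_i=\big\{0\leq\beta\leq\alpha\leq\min\{c_i,(1+\beta)/2\}\big\}.
\]
For $(\alpha,\beta)\in Q_i$, the supremum of $h-u$ is $\alpha$ on the $i$-th ray and $\min\{\beta,c_k\}$ on the others. These three numbers determine $(\alpha,\beta)$, and they determine $i$ unless $\alpha=\beta$. Hence the link is obtained by gluing the disks $Q_i$ along their edges $0\leq\alpha=\beta\leq c_i$.

For $H=(3,3,3)$, the three disks share one edge. For $H=(4,4,3)$, the union $Q_1\cup Q_2$ is a disk, and $Q_3$ is attached along an arc that ends at an interior point of this disk. That endpoint is not a manifold point, and its local homology in degree $2$ has rank $1$. The first link has no such point, so the links are not homeomorphic. The same test in degree $3$ distinguishes the stars.
\end{example}

\section{Open problems and questions}

The construction in Theorem~\ref{thm:every} uses large slopes, and so it produces series of large degree.

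\begin{question}
What is the least degree of a tropical linear series on a given metric graph that has a given weighted matricube as a local lattice?
\end{question}

The polyhedron constructed in the proof of Theorem~\ref{thm:intrinsic} is $|\Sigma|$ itself, which is a graph only when $r=1$.

\begin{question}
Which modules with semimodular local lattices are isomorphic to tropical linear series on metric graphs?
\end{question}

\end{document}
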